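# When does a discrete opfibration classifier lift to algebras?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capucci and Myers gave sufficient conditions on a 2-monad for a discrete opfibration classifier to lift to its lax algebras or pseudoalgebras. We give necessary and sufficient conditions, valid for every 2-monad, and show that every classifier among lax algebras is such a lift. We then settle the strictification questions they left open. Their theorem fails for strict algebras, even for a finitary cartesian 2-monad on categories. Their expectation about pseudoalgebra coclassifiers on presheaf 2-categories holds exactly for the fully opfibrantly cartesian 2-monads.

## 1. Introduction

### Setting

Let $\mathcal K$ be a 2-category with a terminal object and a class of discrete opfibrations called *small*. Limits are strict 2-limits. We assume that $\mathrm{id}_1$ is small, and that pullbacks of small discrete opfibrations exist and are small.

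We also assume a *classifier* in the sense of Weber [9] and Mesiti [6]. This is a small $u:\Omega_\bullet\to\Omega$ such that $F\mapsto F^*u$ is an equivalence from $\mathcal K(X,\Omega)$ to the category of small discrete opfibrations over $X$, for every $X$. Let $\tau:1\to\Omega$ classify $\mathrm{id}_1$. The basic example is the 2-category $\mathbf{CAT}$ of categories in a second universe, where small means having small fibres and $u$ is $\mathbf{Set}_\bullet\to\mathbf{Set}$. Presheaf 2-categories $[\mathcal I,\mathbf{CAT}]$, with $\mathcal I$ a small category, are also examples [6].

For a 2-monad $(T,i,m)$ on $\mathcal K$, write
$$\mathrm{Lax}(T)\supseteq\mathrm{Ps}(T)\supseteq\mathrm{Str}(T)$$
for the 2-categories of lax, pseudo and strict algebras, all with **lax** morphisms. A *$T$-opfibration* is a strict morphism of lax algebras whose underlying map is a small discrete opfibration. A *classifier* in one of these 2-categories means a classifier for its $T$-opfibrations. We say that $u$ *lifts* to it if it has a classifier with underlying map $u$.

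### Previous results

Capucci and Myers [1] call $T$ *opfibrantly cartesian* if $Tu$ is a small discrete opfibration and $T$ preserves pullbacks of $u$. They call it *fully* opfibrantly cartesian if, in addition, the naturality squares of $i$ and $m$ at $u$ are pullbacks. These properties then hold for all small discrete opfibrations [1, Lemma 6.7].

Their main theorem [1, Theorem 6.14, Corollary 6.15] says that $u$ lifts to $\mathrm{Lax}(T)$ in the first case and to $\mathrm{Ps}(T)$ in the second. The structure square of the lift is the pullback classifying $Tu$. They work with enhanced 2-categories, which adds one tightness hypothesis; see Remark 4.2.

They leave strict algebras open [1, Remark 6.1]. They expect that, on presheaf 2-categories, the pseudoalgebra coclassifier of an opfibrantly cartesian 2-monad is again opfibrantly cartesian.

Koudenburg [4, Theorem 8.1] lifts Yoneda embeddings to the algebras of a monad on an augmented virtual double category, under exactness hypotheses. His theorem treats general Yoneda embeddings, which we do not. Its specialisation to $\tau$ is described in the appendix of [1]. For categories and profunctors, both theorems produce the structure map
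$$\omega:T\Omega\to\Omega,\qquad \omega(t)=\pi_0(T\tau\downarrow t). \tag{1}$$

General strictification theorems are due to Power [7] and Lack [5]. Shulman [8] found a finitary 2-monad on $\mathbf{Cat}$-enriched 2-graphs with a pseudoalgebra not equivalent to a strict one.

### New results

Let $p$ be a small discrete opfibration over $X$. A *free $T$-opfibration* on $p$ is a $T$-opfibration $Lp$ over the free algebra $TX$, with a map $p\to i^*Lp$ over $X$, that is initial among such pairs.

Call $T$ **stable** if every $p$ has a free $T$-opfibration and, for every $f:Y\to X$, the induced map exhibits $(Tf)^*Lp$ as free on $f^*p$. In that case there are canonical maps
$$u\longrightarrow i^*Lu,\qquad L(Lu)\longrightarrow m^*Lu. \tag{2}$$
The second is induced by $Lu\cong i^*m^*Lu$.

**Theorem A.** *For any 2-monad $T$ on $\mathcal K$, the following are equivalent.*

1. *$\mathrm{Lax}(T)$ has a classifier.*
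2. *$u$ lifts to $\mathrm{Lax}(T)$.*
3. *$T$ is stable.*

*In that case every classifier in $\mathrm{Lax}(T)$ is also a classifier in $\mathcal K$, and the structure map of any lift classifies $Lu$. Moreover, $u$ lifts to $\mathrm{Ps}(T)$ if and only if $T$ is stable and the two maps (2) are invertible.*

Section 4 recovers the theorem of [1] and proves a converse to it. It also decides the question for all finitary algebraic theories, and gives a finitary 2-monad for which $u$ lifts to $\mathrm{Ps}(T)$ but formula (1) is wrong.

**Theorem B.**

1. *Suppose $u$ lifts to $\mathrm{Ps}(T)$. Then $\mathrm{Str}(T)$ has a classifier if and only if the pseudoalgebra $\Omega$ is equivalent to a strict algebra.*
2. *There is a finitary, cartesian, fully opfibrantly cartesian 2-monad on $\mathbf{CAT}$ for which $\mathrm{Str}(T)$ has no classifier. Its restriction to small categories has a pseudoalgebra not equivalent to any strict algebra.*

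I know of no earlier finitary counterexample to strictification on $\mathbf{Cat}$ itself.

The *coclassifiers* $T'$ and $T^\dagger$ are the 2-monads whose strict algebras are, respectively, the pseudo and the lax $T$-algebras, with the same strict morphisms. Statements about them assume that they exist, as they do for accessible $T$.

**Theorem C.** *Let $T$ be an opfibrantly cartesian 2-monad on $[\mathcal I,\mathbf{CAT}]$. Then $T^\dagger$ is fully opfibrantly cartesian, and the following are equivalent.*

1. *$T$ is fully opfibrantly cartesian.*
2. *$T'$ is fully opfibrantly cartesian.*
3. *$T'$ is opfibrantly cartesian.*

The constant 2-monad at $1$ on $\mathbf{CAT}$ is opfibrantly cartesian but not fully so. The expectation of [1] therefore needs the word "fully", and is true with it.

## 2. Preliminaries

Juxtaposition denotes composition or whiskering, and a dot denotes vertical composition. Subscripts on $i$ and $m$ are determined by the types.

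### Lax algebras

A lax algebra $B$ has a map $\beta:TB\to B$ and 2-cells $\upsilon_B:1\Rightarrow\beta i$ and $\mu_B:\beta\,T\beta\Rightarrow\beta m$, satisfying

- (L1) $\mu_Bi\cdot\upsilon_B\beta=1$;
- (L2) $\mu_B\,Ti\cdot\beta\,T\upsilon_B=1$;
- (L3) $\mu_Bm\cdot\mu_B\,T^2\beta=\mu_B\,Tm\cdot\beta\,T\mu_B$.

A lax morphism $f:(A,\alpha)\to(B,\beta)$ has a 2-cell $\bar f:\beta\,Tf\Rightarrow f\alpha$, satisfying

- (M1) $\bar fi\cdot\upsilon_Bf=f\upsilon_A$;
- (M2) $\bar fm\cdot\mu_B\,T^2f=f\mu_A\cdot\bar f\,T\alpha\cdot\beta\,T\bar f$.

An algebra 2-cell $\theta:f\Rightarrow g$ satisfies $\bar g\cdot\beta\,T\theta=\theta\alpha\cdot\bar f$. We write $\mathrm{Lax}(A,B)$ for the hom-category.

Axioms (L1) and (L3) say that $(\beta,\mu_B):TB\to B$ is a lax morphism. Axiom (M2) says that $\bar f$ is an algebra 2-cell between lax morphisms $TA\to B$. In particular, $\mu_B$ is an algebra 2-cell. The following lemma is standard.

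**Lemma 2.1.** *For $H:X\to B$ in $\mathcal K$ and a lax morphism $G:TX\to B$, the assignment $\phi\mapsto\phi i\cdot\upsilon_BH$ is a bijection from algebra 2-cells $\beta\,TH\Rightarrow G$ to 2-cells $H\Rightarrow Gi$.*

*Proof.* We claim that $H\mapsto\beta\,TH$ is left adjoint to $G\mapsto Gi$. The unit is $\upsilon_BH$. The counit is the algebra 2-cell $\bar G\,Ti:\beta\,T(Gi)\Rightarrow G$, which is natural in $G$. The triangle identities are (M1) whiskered by $i$ and (L2) whiskered by $TH$. ∎

### $T$-opfibrations in terms of elements

For $H:Y\to\Omega$, let $\Gamma(H)$ be the set of maps $x:Y\to\Omega_\bullet$ with $ux=H$. By unique lifting, a 2-cell $\phi:H\Rightarrow H'$ gives a function $\phi_*:\Gamma(H)\to\Gamma(H')$. This is functorial in $\phi$ and compatible with precomposition.

Let $B$ be a lax algebra. A *structure* on $F:B\to\Omega$ assigns to each $b:Y\to B$ and $x\in\Gamma(Fb)$ an element $\sigma_F(b,x)\in\Gamma(F\beta\,Tb)$. We require naturality, $\sigma_F(by,xy)=\sigma_F(b,x)\,Ty$, and

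- (S1) $\sigma_F(b,x)\,i=(F\upsilon_Bb)_*x$;
- (S2) $\sigma_F(b,x)\,m=(F\mu_B\,T^2b)_*\,\sigma_F\big(\beta\,Tb,\sigma_F(b,x)\big)$.

Structures on $F$ are exactly the ways of making $F^*u:E\to B$ a $T$-opfibration. Indeed, by the Yoneda lemma a natural $\sigma_F$ is the same as a map $\beta_E:TE\to E$ over $\beta$, via
$$\beta_E\,T\langle b,x\rangle=\langle\beta\,Tb,\sigma_F(b,x)\rangle.$$
Conditions (S1) and (S2) say that $\upsilon_B$ and $\mu_B$ lift to 2-cells $1\Rightarrow\beta_Ei$ and $\beta_E\,T\beta_E\Rightarrow\beta_Em$. These lifts are unique and satisfy (L1)–(L3), because discrete opfibrations are faithful. If $B$ is pseudo or strict, so is $E$.

Applying $\beta_E\,T(-)$ to the lift of a 2-cell $\theta:b\Rightarrow b'$ gives

- (S3) $\sigma_F(b',(F\theta)_*x)=(F\beta\,T\theta)_*\sigma_F(b,x)$.

A 2-cell $\phi:F\Rightarrow G$ between structured maps is a *homomorphism* if
$$(\phi\beta\,Tb)_*\sigma_F(b,x)=\sigma_G(b,(\phi b)_*x).$$
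If a homomorphism is invertible as a 2-cell, its inverse is a homomorphism. Structured maps and homomorphisms form a category $\mathcal E(B)$, equivalent to the category of $T$-opfibrations over $B$.

The pullback of a $T$-opfibration along a lax morphism $f:A\to B$, constructed in [1, Proposition 3.7], is given by
$$\sigma_{Ff}(a,x)=(F\bar f\,Ta)_*\,\sigma_F(fa,x). \tag{3}$$
For an algebra 2-cell $\theta:f\Rightarrow g$, the 2-cell $F\theta$ is a homomorphism by (S3). So $\mathcal E$ is a strict 2-functor on $\mathrm{Lax}(T)^{\mathrm{op}}$. A composite $Ff$ always carries the structure (3).

In these terms, a classifier is an algebra $W$ with an object $c\in\mathcal E(W)$ such that
$$\mathrm{Lax}(B,W)\to\mathcal E(B),\qquad f\mapsto cf, \tag{4}$$
is an equivalence for every $B$ in the 2-category concerned.

Stability says that there are $\omega\in\mathcal E(T\Omega)$ and $\upsilon:1_\Omega\Rightarrow\omega i$ with the following property.

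> **(U)** For all $F:X\to\Omega$ and $G\in\mathcal E(TX)$, the assignment $\phi\mapsto\phi i\cdot\upsilon F$ is a bijection from homomorphisms $\omega\,TF\Rightarrow G$ to 2-cells $F\Rightarrow Gi$.

We call $\phi i\cdot\upsilon F$ the *restriction* of $\phi$.

## 3. Proof of Theorem A

### Step 1. Necessity of stability

Let $(W,\alpha)$ be a lax algebra and $c\in\mathcal E(W)$. Suppose that $c$ is an equivalence in $\mathcal K$ and that (4) is an equivalence for all *free* algebras $B$.

By Lemma 2.1, for each $H:X\to W$ the structured map $c\alpha\,TH$, with unit $c\upsilon_WH$, is free on $cH$. Every $F:X\to\Omega$ is isomorphic to some $cH$, and the formula commutes with precomposition. Hence $T$ is stable.

In particular, (2) implies (3), and the structure map and unit of any lift satisfy (U).

### Step 2. Sufficiency of stability

Assume (U). For a lax algebra $B$ and $F\in\mathcal E(B)$, let $\bar F:\omega\,TF\Rightarrow F\beta$ be the unique homomorphism with
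$$\bar Fi\cdot\upsilon F=F\upsilon_B. \tag{5}$$
Taking $B=T\Omega$ and $F=\omega$ defines $\mu:=\bar\omega:\omega\,T\omega\Rightarrow\omega m$, and (5) becomes (L1).

**The algebra axioms.** We claim that
$$\bar Fm\cdot\mu\,T^2F=F\mu_B\cdot\bar F\,T\beta\cdot\omega\,T\bar F. \tag{6}$$
Both sides are homomorphisms out of $\omega\,T(\omega\,TF)$, because $\mathcal E$ is a 2-functor. So it suffices to compare their restrictions. The left side restricts to $\bar F\cdot(\mu i\cdot\upsilon\omega)TF=\bar F$. The right side restricts to
$$\begin{aligned}
F\mu_Bi\cdot\bar Fi\beta\cdot\omega i\bar F\cdot\upsilon\omega\,TF
&=F\mu_Bi\cdot(\bar Fi\cdot\upsilon F)\beta\cdot\bar F\\
&=F(\mu_Bi\cdot\upsilon_B\beta)\cdot\bar F\\
&=\bar F,
\end{aligned}$$
by interchange, (5), and (L1) for $B$. This proves (6). For $F=\omega$, equation (6) is (L3).

The homomorphism $\mu\,Ti\cdot\omega\,T\upsilon:\omega\Rightarrow\omega$ restricts to
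$$\mu ii\cdot\omega i\upsilon\cdot\upsilon=(\mu i\cdot\upsilon\omega)i\cdot\upsilon=\upsilon.$$
It is therefore the identity, which is (L2).

So $(\Omega,\omega,\upsilon,\mu)$ is a lax algebra, and by (5) and (6) each $(F,\bar F)$ is a lax morphism. If $\phi:F\Rightarrow G$ is a homomorphism, then $\bar G\cdot\omega\,T\phi$ and $\phi\beta\cdot\bar F$ are homomorphisms with the same restriction $G\upsilon_B\cdot\phi$. Thus $\phi$ is an algebra 2-cell. We have defined a functor
$$\Phi:\mathcal E(B)\to\mathrm{Lax}(B,\Omega).$$

**Recovering a structure from $\bar F$.** For $H:Y\to\Omega$ and $x\in\Gamma(H)$, put
$$\nu(x)=\sigma_\omega\big(iH,(\upsilon H)_*x\big)\in\Gamma(\omega\,TH).$$
We claim that, for $F\in\mathcal E(B)$ and $x\in\Gamma(Fb)$,
$$\sigma_F(b,x)=(\bar F\,Tb)_*\,\nu(x). \tag{7}$$
Apply the homomorphism property of $\bar F$ at $ib:Y\to TB$ and the element $(\upsilon Fb)_*x$. Using (5), (3), (S3) and (L2) in turn, we get
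$$\begin{aligned}
(\bar F\,Tb)_*\nu(x)&=\sigma_{F\beta}\big(ib,(F\upsilon_Bb)_*x\big)\\
&=(F\mu_B\,Ti\,Tb)_*\,\sigma_F\big(\beta ib,(F\upsilon_Bb)_*x\big)\\
&=\big(F(\mu_B\,Ti\cdot\beta\,T\upsilon_B)\,Tb\big)_*\,\sigma_F(b,x)\\
&=\sigma_F(b,x).
\end{aligned}$$

**The universal structure.** The rule $(H,x)\mapsto\nu(x)$ is a structure on $1_\Omega$. Naturality and (S1) follow from the same properties of $\sigma_\omega$. For (S2), use (S2) for $\sigma_\omega$ and then (7):
$$\nu(x)m=\sigma_\omega(TH,\nu(x))=(\mu\,T^2H)_*\,\nu(\nu(x)).$$

Pulling this structure back gives the functor (4), which we call $\Psi:\mathrm{Lax}(B,\Omega)\to\mathcal E(B)$. By (3) and (7), $\Psi\Phi=1$.

Conversely, let $(F,\psi):B\to\Omega$ be a lax morphism. Then $\psi$ is an algebra 2-cell, hence a homomorphism
$$\Psi(\omega,\mu)\,TF\Rightarrow\Psi(F,\psi)\,\beta.$$
Here $\Psi(\omega,\mu)=\Psi\Phi(\omega)$ is $\omega$ with its original structure. By (M1), the restriction of $\psi$ is $F\upsilon_B$. So $\psi$ is the homomorphism defined by (5), and $\Phi\Psi=1$.

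Thus $\Psi$ is an isomorphism of categories, and (3) implies (2).

### Step 3. Every classifier in $\mathrm{Lax}(T)$ lies over $\Omega$

Let $(W,c)$ be a classifier in $\mathrm{Lax}(T)$. We show that $c$ is an equivalence in $\mathcal K$.

The map $\tau!$ is terminal in each $\mathcal K(X,\Omega)$, and $\Gamma(\tau!)$ is a singleton. This gives the following observation.

> $(*)$ If $F:B\to\Omega$ satisfies $F\beta\cong\tau!$, then $F$ has exactly one structure, and every 2-cell from a structured map to $F$ is a homomorphism.

In particular, $\tau!$ is terminal in every $\mathcal E(B)$. Choose a lax morphism $t:1\to W$ with $ct\cong\tau$. Then $t!$ is terminal in every $\mathrm{Lax}(B,W)$. So there is a 2-cell $e:1_W\Rightarrow t!$, and $et=1$. Hence $!\dashv t$ in $\mathcal K$, and $t!$ is terminal in every $\mathcal K(X,W)$.

Let $W^t$ be the lax algebra with carrier $W$ and structure map $t!:TW\to W$. Its constraint 2-cells exist uniquely and satisfy the axioms, because their targets are terminal. Define $\Omega^\tau$ in the same way. For the same reason, there are unique lax morphism structures on
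$$1_W:W^t\to W,\qquad c:W^t\to\Omega^\tau.$$

By $(*)$, the map $1_\Omega$ has a structure over $\Omega^\tau$. So there is a lax morphism $s:\Omega^\tau\to W$ with $cs\cong1_\Omega$.

The lax morphisms $sc$ and $1_W$ from $W^t$ to $W$ classify the objects $csc$ and $c$ of $\mathcal E(W^t)$. These are isomorphic as 1-cells of $\mathcal K$. Since $ct!\cong\tau!$, the isomorphism is a homomorphism by $(*)$. As (4) is fully faithful, $sc\cong1_W$.

So $c$ is an equivalence, and Step 1 shows that (1) implies (3). That (2) implies (1) is trivial.

### Step 4. Pseudoalgebras

The two canonical maps (2) are classified by the 2-cells $\upsilon$ and $\mu$ of Step 2. If they are invertible, the classifier of Step 2 is a pseudoalgebra, so $u$ lifts to $\mathrm{Ps}(T)$.

Conversely, suppose $u$ lifts to $\mathrm{Ps}(T)$, with pseudoalgebra $(\Omega,\omega,\upsilon,\mu)$. Step 1 uses only free algebras, so $(\omega,\upsilon)$ satisfies (U). The algebra 2-cell $\mu$ is a homomorphism, and its restriction is the identity by (L1). So the invertible 2-cells $\upsilon$ and $\mu$ classify the two canonical maps. This completes the proof of Theorem A. ∎

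## 4. Consequences and examples

### The Capucci–Myers theorem and its converse

**Corollary 4.1.** *Suppose $T$ preserves small discrete opfibrations. Then $\mathrm{Lax}(T)$ has a classifier if and only if $T$ is opfibrantly cartesian. Also, $u$ lifts to $\mathrm{Ps}(T)$ if and only if $T$ is fully opfibrantly cartesian.*

*Proof.* Let $p:E\to X$ be small. Whenever $Tp$ is a small discrete opfibration, it is free on $p$. Indeed, a $T$-opfibration $E'\to TX$ has $E'$ strict, and strict morphisms $TE\to E'$ over $TX$ correspond to maps $E\to E'$ over $i$.

Stability therefore says that $T$ preserves pullbacks of small discrete opfibrations. The maps (2) are the pullback comparisons for the naturality squares of $i$ and $m$ at $u$. ∎

**Remark 4.2 (the enhanced setting).** In [1], some 1-cells are designated *tight*, and algebras must have tight structure maps. Free algebras satisfy this requirement. So does the domain of a $T$-opfibration over such an algebra, since small discrete opfibrations detect tightness [1, Proposition 5.4].

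Steps 1, 2 and 4 therefore apply unchanged. They show that $u$ lifts in the sense of [1] if and only if the corresponding conditions of Theorem A hold and the classifying map of $Lu$ is tight. Step 3 uses algebras that need not be tight, and we claim it only without this restriction.

### Classifiers that do not lie over $\Omega$

**Lemma 4.3.** *Let $(W,c)$ be a classifier in $\mathrm{Ps}(T)$ or $\mathrm{Str}(T)$, with structure map $\alpha$. Let $F:X\to\Omega$.*

1. *Given $H:X\to W$ and $\eta:F\Rightarrow cH$, the structured map $c\alpha\,TH$ with unit $c\upsilon_WH\cdot\eta$ is free on $F$ if and only if $(H,\eta)$ is a universal arrow from $F$ to the functor $\mathcal K(X,c)$.*
2. *If $F^*u$ has a free $T$-opfibration, then such a pair $(H,\eta)$ exists.*
3. *$T$ is stable if and only if $c$ has a left adjoint in $\mathcal K$.*

*Proof.* (1) By (4) and Lemma 2.1, freeness means that $\chi\mapsto c\chi\cdot\eta$ is a bijection from 2-cells $H\Rightarrow Gi$ to 2-cells $F\Rightarrow cGi$, for every $G\in\mathrm{Lax}(TX,W)$. Since $\upsilon_W$ is invertible, every map $X\to W$ is isomorphic to some $Gi$.

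(2) Write the free object as $cG$, with unit $\eta:F\Rightarrow cGi$, and put $H=Gi$. Lemma 2.1 gives an algebra 2-cell $\varepsilon:\alpha\,TH\Rightarrow G$ with $\varepsilon i=(\upsilon_WH)^{-1}$. Freeness gives an algebra 2-cell $\delta:G\Rightarrow\alpha\,TH$ with $c\delta i\cdot\eta=c\upsilon_WH\cdot\eta$.

Then $\varepsilon\cdot\delta=1$ by freeness. Hence $\delta i=\upsilon_WH$, and $\delta\cdot\varepsilon=1$ by Lemma 2.1. So $c\alpha\,TH$ is free on $F$ with the stated unit.

(3) A 2-cell $\eta:1\Rightarrow c\ell$ is the unit of an adjunction exactly when every $(\ell F,\eta F)$ is a universal arrow. Apply (1), together with (2) for $F=1_\Omega$. ∎

**Corollary 4.4.** *Let $\mathcal K=\mathbf{CAT}$, and suppose every small set, viewed as a discrete opfibration over $1$, has a free $T$-opfibration. If $\mathrm{Ps}(T)$ or $\mathrm{Str}(T)$ has any classifier, then $T$ is stable.*

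*Proof.* Lemma 4.3 with $X=1$ gives a universal arrow from every set to $c$. So $c$ has a left adjoint. ∎

This is only a necessary condition. We do not characterise the existence of classifiers in $\mathrm{Ps}(T)$ that do not lie over $\Omega$.

**Corollary 4.5.** *Let $M$ be the monad on $\mathbf{Set}$ of a finitary algebraic theory. Let $T$ be the 2-monad whose strict algebras are the models of the theory in $\mathbf{CAT}$.*

1. *If $M$ preserves pullbacks, then $u$ lifts to $\mathrm{Lax}(T)$. It lifts to $\mathrm{Ps}(T)$ if and only if $M$ is a cartesian monad.*
2. *Otherwise, none of $\mathrm{Lax}(T)$, $\mathrm{Ps}(T)$, $\mathrm{Str}(T)$ has a classifier.*

*Proof.* Extend $M$ to large sets. Since $M$ is finitary, preservation of pullbacks and cartesianness are tested on finite sets, so they are unaffected.

(1) Applying $M$ to the objects and arrows of a category $X$ gives a category internal to $M$-algebras. This is the free model $TX$. So $T$ preserves pullbacks and discrete opfibrations. Fibres stay small, because every element of $M(\mathrm{ob}\,X)$ comes from a finite subset. Now apply Corollary 4.1, noting that every function between small sets is a small discrete opfibration.

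(2) On discrete categories, $T$ agrees with $M$. So for a function $p$ between small sets, $Tp=Mp$ is a small discrete opfibration, and hence free on $p$. Stability would force $M$ to preserve pullbacks. Apply Theorem A and Corollary 4.4. ∎

Commutative monoids fall under (2): the distinct elements $(a,a)+(b,b)$ and $(a,b)+(b,a)$ of $M(\{a,b\}^2)$ have the same two projections.

### Examples beyond the earlier hypotheses

**Example 4.6.** Let $T$ be the finite coproduct completion on $\mathbf{CAT}$. A discrete opfibration whose domain has an initial object, and which preserves it, is an isomorphism. So $Tu$ is not a discrete opfibration, and the theorem of [1] does not apply.

The same fact gives $\mathcal E(B)\simeq1$ for every pseudoalgebra $B$. Hence $T$ is stable, and $u$ lifts to $\mathrm{Lax}(T)$ with $\omega$ constant at $1$. The classifier in $\mathrm{Ps}(T)$ is the terminal category. So Step 3 has no analogue for pseudoalgebras.

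**Example 4.7 (formula (1) can be wrong).** Let $C_2$ be the group $\mathbb Z/2$ as a one-object category. Let $JX$ be the disjoint union of $C_2$ and $X$, with exactly one arrow added from the object of $C_2$ to each object of $X$. On $\mathbf{CAT}^3$, consider the finitary 2-monad
$$T(X,Y,Z)=\big(X,\;Y+JX,\;Z+[C_2,Y+JX]\big).$$
Its strict algebras are triples equipped with functors $g:JX\to Y$ and $f:[C_2,Y]\to Z$.

A $T$-opfibration over a strict algebra consists of set-valued functors $F_1,F_2,F_3$ and lifts of $g$ and $f$ to their categories of elements. The inclusion $C_2\to JE$ is an initial functor for every $E$. So these lifts amount to natural transformations
$$a:1\Rightarrow F_2g,\qquad b:\lim\nolimits_{C_2}(F_2\circ-)\Rightarrow F_3f.$$

In a free algebra, $g$ and $f$ are the inclusions of the summands complementary to the generators. Hence free $T$-opfibrations exist, and a $T$-opfibration over a free algebra is free on its pullback along $i$ exactly when $a$ and $b$ are invertible. This condition is preserved by pullback along strict morphisms. So $T$ is stable and the maps (2) are invertible. By Theorem A, $u$ lifts to $\mathrm{Ps}(T)$.

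In the third component of $T\Omega$, let $t:C_2\to J\mathbf{Set}$ be constant at the empty set. Then $\omega(t)=\lim_{C_2}1$ is a singleton. But $T\tau\downarrow t\cong[C_2,C_2]$ has two components. So this classifier is not the one constructed in [1] or [4].

## 5. Proof of Theorem B

### Part 1

A strict algebra equivalent to $\Omega$ is clearly a classifier in $\mathrm{Str}(T)$.

Conversely, let $(W,c)$ be a classifier in $\mathrm{Str}(T)$, with structure map $\alpha$. By Step 2 we identify $\mathcal E(B)$ with $\mathrm{Lax}(B,\Omega)$, so that $c$ is a lax morphism $W\to\Omega$.

By Lemma 4.3 there is an adjunction $\ell\dashv c$ in $\mathcal K$, with unit $\eta$ and counit $\epsilon$. Moreover, for $g=\alpha\,T\ell$, the structured map $cg$ with unit $\eta$ is free on $1_\Omega$. By (M1), the homomorphism
$$\xi=\bar c\,T\ell\cdot\omega\,T\eta:\omega\Rightarrow cg$$
has restriction $\eta$. Both ends are free on $1_\Omega$, so $\xi$ is invertible. Hence $\eta=\xi i\cdot\upsilon$ is invertible, and so are $\bar c\,T\ell$, $c\epsilon$ and $\epsilon\ell$.

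The invertible homomorphism $\mu$ gives $cg\,T\omega\cong cgm$ in $\mathcal E(T^2\Omega)$. By (4), $g\,T\omega\cong gm$. Precomposing with $i$ gives $\ell\omega\cong g$. So $\epsilon g$ is invertible.

Put $n=\ell c$, and call $h:Y\to W$ *colocal* if $\epsilon h$ is invertible. For colocal $h$ and any $k:Y\to W$, composition with $\epsilon k$ is a bijection from 2-cells $h\Rightarrow nk$ to 2-cells $h\Rightarrow k$. This holds because $h\cong\ell ch$ and $c\epsilon$ is invertible. The maps
$$n,\qquad \alpha\,Tn=g\,Tc,\qquad \alpha\,T\alpha\,T^2n=\alpha\,Tn\,m$$
are all colocal.

There is therefore a unique $\bar n:\alpha\,Tn\Rightarrow n\alpha$ with $\epsilon\alpha\cdot\bar n=\alpha\,T\epsilon$. The axioms (M1) and (M2) for $\bar n$ may be checked after composing with $\epsilon$. Both sides of (M1) then become $\epsilon$, and both sides of (M2) become $\alpha\,T\alpha\,T^2\epsilon$. So $n$ is a lax morphism and $\epsilon:n\Rightarrow1_W$ is an algebra 2-cell.

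Since $W$ is strict, (4) is an equivalence for $B=W$. It sends $\epsilon$ to the invertible $c\epsilon$, so $\epsilon$ is invertible. Thus $c$ and $\ell$ are inverse equivalences in $\mathcal K$. As $\bar c\,T\ell$ is invertible, so is $\bar c$. A pseudomorphism that is an equivalence in $\mathcal K$ is an equivalence of pseudoalgebras, so $W\simeq\Omega$. ∎

### Part 2

The idea is to use an operation that turns arrows into objects. In a strict algebra, an equality of arrows then forces an equality of operations.

**The 2-monad.** Write $A^\to$ for the arrow category of $A$. Let $SY$ be the category whose objects are pairs $(y_0,y_1)$ of objects of $Y$, and whose morphisms are
$$(s;\phi_0,\phi_1):(y_0,y_1)\to(y'_0,y'_1),\qquad s\in\mathbb Z/2,\quad\phi_k:y_k\to y'_{k+s}.$$

The objects of $C_2^\to$ are the elements $e\in\mathbb Z/2$. Define $\kappa:C_2^\to\times Y^2\to SY$ by
$$\kappa(e,y_0,y_1)=(y_e,y_{1+e}),\qquad\kappa(\theta:e\to e',\phi_0,\phi_1)=(e+e';\phi_e,\phi_{1+e}).$$
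This is a functor, 2-natural in $Y$. Its naturality squares are pullbacks, since $\kappa$ only reorders the two entries.

A *model* is a category $A$ with functors
$$g:C_2\times A^2\to A,\qquad f:A^\to\to A,\qquad h:S(A^\to)\to A$$
satisfying the single equation
$$f\,g^\to=h\,\kappa\;:\;C_2^\to\times(A^\to)^2\to A. \tag{8}$$

To build the free model on $X$, set $N_0=Q_0=\emptyset$ and
$$T_n=N_n+Q_n,\qquad N_{n+1}=X+S(T_n^\to)+N_n^\to,\qquad Q_{n+1}=C_2\times T_n^2.$$
These sequences are increasing. Let $N$, $Q$ and $TX=N+Q$ be their unions. All the constructions preserve filtered colimits, so
$$N=X+S((TX)^\to)+N^\to,\qquad Q=C_2\times(TX)^2.$$
On $TX$, let $g$ and $h$ be the summand inclusions. On $(TX)^\to=N^\to+Q^\to$, let $f$ be the summand inclusion on $N^\to$ and $h\kappa$ on $Q^\to$. Then (8) holds.

Given a model $A$ and $z:X\to A$, define $z_{n+1}:T_{n+1}\to A$ on the four summands by
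$$z,\qquad h\,S(z_n^\to),\qquad f\,z_n^\to,\qquad g\,(C_2\times z_n^2). \tag{9}$$
The union of the $z_n$ preserves $g$, $h$, and $f$ on $N^\to$. It preserves $f$ on $Q^\to$ by (8) in $A$ and the naturality of $\kappa$. It is the only model map extending $z$. The same recursion extends natural transformations uniquely.

So $T$ is the 2-monad of a 2-adjunction, and it is finitary. By Beck's theorem, its strict algebras are the models.

**$T$ is cartesian and fully opfibrantly cartesian.** The functors $C_2\times(-)^2$, $S$ and $(-)^\to$ preserve pullbacks and discrete opfibrations, as do binary coproducts and increasing unions. Hence so does $T$. By induction on $n$, each fibre of $Tp$, for a discrete opfibration $p$, is a finite product of fibres of $p$. So $T$ preserves small fibres and finite fibres. The unit is cartesian because $X$ is a natural summand of $TX$.

For the multiplication, call a model map $q:A'\to A$ *cartesian* if the three squares expressing preservation of $g$, $f$ and $h$ are pullbacks. Every $Tp$ is cartesian. Indeed, on each summand of its domain, an operation of $TX$ is a natural summand inclusion, possibly preceded by $\kappa$.

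If $q$ is cartesian, induction using (9) shows that the square formed by $q$, $T_nq$ and the evaluations $T_nA'\to A'$ and $T_nA\to A$ is a pullback. The same then holds for the unions. For $q=Tp$, this is the naturality square of $m$.

**$\Omega$ cannot be strictified.** Suppose $W$ is a model and $c:W\to\Omega=\mathbf{Set}$ is an equivalence of pseudoalgebras. Put $p=c^*u$. Then $c\alpha\cong\omega\,Tc$ classifies $Tp$. Restricting to the summands $C_2\times W^2$ and $S(W^\to)$ of $TW$ gives two facts.

- The functor $cg$ classifies $C_2\times p^2$. So $cg(x_0,x_1)\cong cx_0\times cx_1$, with $C_2$ acting trivially.
- The functor $ch$ classifies $S(p^\to)$. So for $y=\mathrm{id}_x\in W^\to$, it sends the automorphism $(1;\mathrm{id}_y,\mathrm{id}_y)$ to the transposition of $cx\times cx$, up to conjugation.

Since $c$ is faithful, the first fact shows that $g$ factors through the projection to $W^2$. By (8), $h\kappa$ factors through the projection to $(W^\to)^2$.

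Choose a morphism $\theta:0\to1$ in $C_2^\to$. Then
$$h(1;\mathrm{id}_y,\mathrm{id}_y)=h\kappa(\theta,\mathrm{id}_y,\mathrm{id}_y)$$
is an identity. This contradicts the second fact when $cx$ has two elements.

By Part 1, $\mathrm{Str}(T)$ has no classifier.

Finally, $T$ restricts to small categories. There, let "small" mean having finite fibres, and let $\Omega$ be a skeleton of the category of finite sets. Corollary 4.1 makes this $\Omega$ a pseudoalgebra, and the same argument shows that it is not equivalent to a strict algebra. ∎

## 6. Proof of Theorem C

Let $\mathcal K=[\mathcal I,\mathbf{CAT}]$ and let $T$ be opfibrantly cartesian. Let $\mathcal D$ be the 2-category whose objects are the small discrete opfibrations. Its 1-cells are commutative squares $h=(h_1,h_0)$, with $h_0$ the map of bases, and its 2-cells are compatible pairs of 2-cells.

Call a square *cartesian* if it is a pullback. If $k$ and $kh$ are cartesian, so is $h$. A square isomorphic to a cartesian square is cartesian.

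As observed in [1, §6.2], $T$ acts on $\mathcal D$, preserves cartesian squares, and has the $T$-opfibrations as its lax algebras. Call a $T$-opfibration $q$ *cartesian* if its structure square $Tq\to q$ is. By cancellation, this property is stable under pullback along strict morphisms. The lift of $u$ given by [1] is cartesian, and it is a pseudoalgebra when $T$ is fully opfibrantly cartesian.

### Partial products

We use a partial product; compare Johnstone [3] and Dyckhoff–Tholen [2].

**Lemma 6.1.** *Let $q:E\to B$ be in $\mathcal D$ and let $A\in\mathcal K$. There are $\rho:R\to P$ in $\mathcal D$, a cartesian square $\pi:\rho\to q$, and a map $v:R\to A$, such that the following hold for every $r:V\to Y$ in $\mathcal D$.*

1. *The assignment $h\mapsto(\pi h,vh_1)$ is a bijection from cartesian squares $r\to\rho$ to pairs consisting of a cartesian square $r\to q$ and a map $V\to A$.*
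2. *If $h,h':r\to\rho$ and $h$ is cartesian, then $\phi\mapsto(\pi\phi,v\phi_1)$ is a bijection from 2-cells $h\Rightarrow h'$ to pairs of 2-cells $\pi h\Rightarrow\pi h'$ and $vh_1\Rightarrow vh'_1$. If both members of the pair are invertible, so is $\phi$.*

*Proof.* Let $\mathcal P(Y)$ be the category of pairs $(b:Y\to B,\ z:b^*E\to A)$. A morphism is a pair $(\theta:b\Rightarrow b',\ \zeta:z\Rightarrow z'\theta_*)$, where $\theta_*:b^*E\to b'^*E$ is transport along $\theta$. For $d\in\mathcal I$, define $P(d)=\mathcal P(\mathcal I(d,-))$.

An object of $(b^*E)(d)$ is a pair $(y,e)$ with $e$ over $by$. A morphism out of it is just a morphism $y\to y'$. So a map $z:b^*E\to A$ consists of objects $z(y,e)$ and morphisms $z(y\to y',e)$, functorially in $y$ and naturally in $d$. This is the same as a lift of $b$ to a map $Y\to P$. The same description applies to 2-cells, so $\mathcal K(Y,P)\cong\mathcal P(Y)$.

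Let $(\pi_0,v)$ correspond to $1_P$, and put $\rho=\pi_0^*q$. The isomorphism sends $h_0$ to $(\pi_0h_0,vh_1)$, where $h$ is the cartesian square over $h_0$. This proves (1).

The isomorphism sends a 2-cell $\phi_0:h_0\Rightarrow h'_0$ to $(\pi_0\phi_0,v\phi_1)$, where $\phi_1$ is the lift of $\phi_0r$ starting at $h_1$. Since $R=P\times_BE$, this lift ends at $h'_1$ exactly when $\theta=\pi_0\phi_0$ underlies a 2-cell $\pi h\Rightarrow\pi h'$. For such $\theta$ we have $z'\theta_*=vh'_1$, so $\zeta$ is an arbitrary 2-cell $vh_1\Rightarrow vh'_1$. Finally, $(\theta,\zeta)$ is invertible when $\theta$ and $\zeta$ are. ∎

### Cartesian opfibrations over free algebras are free

In this subsection, "algebra" means either lax algebra throughout or pseudoalgebra throughout. Let $T^\flat$ be $T^\dagger$ or $T'$ accordingly. Freeness now refers to strict morphisms between such algebras.

**Lemma 6.2.** *Let $j:X\to B$ exhibit $B$ as a free algebra, and let $q:E\to B$ be a cartesian $T$-opfibration. Then $j^*E\to E$ exhibits $E$ as a free algebra.*

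*Proof.* Let $(A,\alpha)$ be an algebra, and take $\rho,\pi,v$ from Lemma 6.1. Write $\beta:Tq\to q$ for the structure square. Since $\beta\,T\pi$ is cartesian, there is a unique cartesian $\gamma:T\rho\to\rho$ with
$$\pi\gamma=\beta\,T\pi,\qquad v\gamma_1=\alpha\,Tv.$$

The squares $1_\rho$ and $\gamma\,T\gamma$ are cartesian. By Lemma 6.1(2), the pairs $(\upsilon_q\pi,\upsilon_Av)$ and $(\mu_q\,T^2\pi,\mu_A\,T^2v)$ define 2-cells $1\Rightarrow\gamma i$ and $\gamma\,T\gamma\Rightarrow\gamma m$. These are invertible in the pseudo case.

The axioms (L1)–(L3) are equations between 2-cells with cartesian source. They hold after applying $\pi$ and $v$, so they hold. Thus $\rho$ is an algebra in $\mathcal D$, and $\pi$ and $v$ are strict morphisms.

Now let $z:j^*E\to A$. Together with the square $j^*q\to q$, it determines a cartesian square $k:j^*q\to\rho$. Extend $k_0:X\to P$ to a strict morphism $h_0:B\to P$. Then $\pi_0h_0=1$ by freeness. The map
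$$h_1=\langle h_0q,1_E\rangle:E\to R=P\times_BE$$
is strict, because its composites with the two strict projections are. So $vh_1$ is a strict extension of $z$.

Any strict extension $\bar z$ determines a cartesian square $h':q\to\rho$ with $\pi h'=1$ and $vh'_1=\bar z$. The cartesian squares $h'\beta$ and $\gamma\,Th'$ agree by Lemma 6.1(1), and $h'$ preserves the constraint 2-cells by Lemma 6.1(2). So $h'$ is strict. It restricts to $k$, so $h'_0=h_0$ by freeness. Hence $h'_1=h_1$ and $\bar z=vh_1$. ∎

Let $q$ be a cartesian $T$-opfibration over any algebra, and let $k:p\to q$ be a cartesian square, with $p$ over $X$. Pull $q$ back along the strict extension of $k_0$ to $T^\flat X$, and apply Lemma 6.2. We obtain:

> $(**)$ $T^\flat p$ is a cartesian $T$-opfibration. The unit square $p\to T^\flat p$ and the strict extension $T^\flat p\to q$ of $k$ are both cartesian.

Suppose now that $T^\flat=T^\dagger$, or that $T^\flat=T'$ and $T$ is fully opfibrantly cartesian. Then $\Omega$ is an algebra of the relevant kind. Apply $(**)$ three times.

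- For $k=1_u$, it shows that $T^\flat u$ is a small discrete opfibration, that it is cartesian as a $T$-opfibration, and that the unit of $T^\flat$ is cartesian at $u$.
- For $k$ the composite $p\to u\to T^\flat u$, with $p\to u$ cartesian, it shows that $T^\flat$ preserves pullbacks of $u$.
- For $k=1_{T^\flat u}$, it shows that the multiplication of $T^\flat$ is cartesian at $u$.

So $T^\flat$ is fully opfibrantly cartesian. This proves the claim about $T^\dagger$, and that (1) implies (2). That (2) implies (3) is trivial.

### The converse

The next lemma follows the pattern of Lambek's lemma on initial algebras.

**Lemma 6.3.** *If $j:X\to A$ exhibits $(A,\alpha)$ as a free pseudoalgebra, then $[j,\alpha]:X+TA\to A$ is pointwise bijective on objects.*

*Proof.* Factor it pointwise as a bijective-on-objects map $[j',a]:X+TA\to A'$ followed by a fully faithful map $r:A'\to A$. Give $A'$ the structure map $a\,Tr$. The constraints of $A$ lift uniquely along $r$, making $A'$ a pseudoalgebra and $r$ strict.

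Extend $j'$ to a strict morphism $s:A\to A'$. Then $rs=1$ by freeness, so $s\alpha=a\,T(rs)=a$. Hence $sr[j',a]=[j',a]$, and $sr$ is the identity on objects. So $r$ is bijective on objects. ∎

Assume (3), and put $p=T'u$. This is a small discrete opfibration and a strict morphism of pseudoalgebras. It is therefore a pseudoalgebra in $\mathcal D$, with structure square $\alpha:Tp\to p$. Let $j:u\to p$ be the unit square.

By Lemma 6.3, $p$ is the coproduct of $u$ and $Tp$ on objects. So $j$ and $\alpha$ are bijective on fibres. Being squares between discrete opfibrations, they are cartesian.

The isomorphisms $\alpha\,i_p\cong1$ and $\alpha\,m_p\cong\alpha\,T\alpha$ show that $\alpha\,i_p$ and $\alpha\,m_p$ are cartesian. By cancellation, so are $i_p$ and $m_p$. Finally,
$$Tj\;i_u=i_p\,j,\qquad Tj\;m_u=m_p\,T^2j.$$
Cancelling $Tj$ shows that $i_u$ and $m_u$ are cartesian. So (3) implies (1). ∎
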